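# Dynamical localization uniform in the disorder: an extension of the Dunlap–Kenkre and Singh conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle on a perfect, periodically driven chain stops spreading when its effective tunnelling $V_{\rm eff}$ vanishes. Dunlap and Kenkre found this condition for a sinusoidal force, and Singh for a force combined with a phase-shifted modulation of the tunnelling. We extend it to chains with independent random site energies of strength $W$, small compared with the drive frequency. We prove that (1) if $V_{\rm eff}/W$ is bounded, the particle is exponentially localized for all times with constants independent of $W$, at any fixed ratio of bare tunnelling to frequency, (2) if $V_{\rm eff}/W$ is large, the wave packet reaches a width at least of order $V_{\rm eff}/W$, and (3) the first statement holds for every short-range one-dimensional lattice, driven or static, whose finitely many bands are flat up to errors of order $W$. The clean-lattice conditions are thus necessary and sufficient for localization that is uniform in weak disorder.

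---

Shaken optical lattices have made dynamical localization (DL) a laboratory effect [1]. It was predicted by Dunlap and Kenkre [2], explained as the collapse of a quasienergy band [3], and extended to other fields and dispersions [4]. Singh [5] added a modulation of the tunnelling and showed that its phase controls the collapse. These exact results require a perfect lattice.

For disordered chains, Holthaus, Ristow and Hone [6] proposed that the quasienergy bandwidth, compared with the disorder, decides the degree of localization. They supported this numerically, and it has since been studied mainly through the high-frequency approximation and further numerics [7]. Disorder-independent localization lengths have also been found in particular static flat-band models [8]. The closest theorem known to us is that of Ducatez and Huveneers [9], which holds in any dimension but needs tunnelling small compared with the disorder; see also [10]. Recent proofs of localization at arbitrary disorder [11] concern static systems at a fixed disorder strength. None of these theorems controls the limit $W\to0$ at a band collapse.

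In this letter we prove that DL survives this limit, and we find the exact order of detuning that it tolerates. The problem has no small parameter. In the frame that follows the clean motion, the disorder produces both site energies and long-range hopping of order $W$, so $W$ merely sets the time scale.

With $\hbar=1$, $S=\sum_l|l+1\rangle\langle l|$ and $X=\sum_l l|l\rangle\langle l|$, the model of [5] with disorder is

$$H(t)=-\frac V2\big[1+\delta\sin(\omega_1t+\phi)\big](S+S^\dagger)+\xi\cos(\omega_2t)X+W\sum_l\epsilon_l|l\rangle\langle l| .\tag{1}$$

The two drives have a common period $T$, and $V,W\ge0$. The $\epsilon_l\in[-1,1]$ are independent, with probability densities bounded by $\kappa_0$. Put $\eta=\xi/\omega_2$. The gauge transformation $e^{i\eta\sin(\omega_2t)X}$ leaves all site probabilities unchanged and turns the first two terms into $h(t)S+\overline{h(t)}S^\dagger$, where

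$$h(t)=-\frac V2\big[1+\delta\sin(\omega_1t+\phi)\big]e^{i\eta\sin\omega_2t},\qquad V_{\rm eff}:=\frac2T\Big|\int_0^Th\,dt\Big| .\tag{2}$$

Let $U(t)$ be the propagator from time $0$, and $\langle X^2(t)\rangle$ the mean-squared displacement of an atom started at site $0$.

**Theorem 1.** *(a) For every $M\ge1$ there are $C,\mu>0$, depending only on $M$ and $\kappa_0$, with the following property. If $V(1+|\delta|)T\le M$, $V_{\rm eff}\le MW$ and $\max(W,16V_{\rm eff})\,T\le1$, then for all sites $x,y$*

$$\mathbb E\,\sup_{t\ge0}|\langle y|U(t)|x\rangle|\le Ce^{-\mu|x-y|}.\tag{3}$$

*(b) If $0<W\le V_{\rm eff}/8$ and $WT\le1/4$, then for every realization $\langle X^2(t)\rangle\ge(V_{\rm eff}/32W)^2$ at some time $t\le1/4W$.*

**Table I.** The criterion for each frequency ratio $p=\omega_1/\omega_2$. At fixed $V,\delta,\omega_1,\omega_2$, the quantity $\mathbb E\sup_t\langle X^2(t)\rangle$ stays bounded as $W\to0$ if and only if the last row holds.

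| | $p$ odd | $p$ even | $p$ rational, not an integer |
|---|---|---|---|
| $V_{\rm eff}/V$ | $[J_0^2(\eta)+\delta^2\cos^2\!\phi\,J_p^2(\eta)]^{1/2}$ | $\lvert J_0(\eta)+\delta\sin\phi\,J_p(\eta)\rvert$ | $\lvert J_0(\eta)\rvert$ |
| DL with disorder | $J_0$ and $\delta\cos\phi\,J_p$ are $O(W/V)$ | $J_0+\delta\sin\phi\,J_p=O(W/V)$ | $J_0=O(W/V)$ |

We derive part (a) from a statement that assumes neither translation invariance nor nearest-neighbour hopping. Fix $a>0$. For operators on $\ell^2(\mathbb Z)$ define

$$\|Y\|_*=\sum_{n\in\mathbb Z}e^{a|n|}\sup_x|\langle x+n|Y|x\rangle| .$$

This norm is submultiplicative and dominates the operator norm. Let $H_0(t)$ be any bounded, self-adjoint, $T$-periodic Hamiltonian, with propagator $U_0(t,s)$ and $\Phi_0=U_0(T,0)$. A set of exactly flat bands is described by a unitary $F=\sum_{j=1}^rc_j\Pi_j$, where $|c_j|=1$ and the $\Pi_j$ are nonzero orthogonal projections summing to the identity.

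**Theorem 2.** *Suppose that, for some $0<\lambda\le1/rT$,*

$$\|U_0(t,s)\|_*\le A\ \ (|t-s|\le T),\qquad \sum_j\|\Pi_j\|_*\le B,\qquad\|\Phi_0-F\|_*\le\frac{\lambda T}{4B}.\tag{4}$$

*Let $H(t)=H_0(t)+\lambda\sum_xv_x|x\rangle\langle x|$, with independent $v_x\in[-1,1]$ whose densities are bounded by $\kappa$. Then (3) holds with constants depending only on $a,A,B,\kappa$.*

Below, $C$ denotes constants that depend only on $a,A,B,\kappa$; note that $r\le B$. The hypotheses are invariant under translations and reflection of the lattice. We repeatedly use $(\sum b_k)^s\le\sum b_k^s$ for $b_k\ge0$ and $0<s\le1$.

The proof uses fractional moments [12] with Hilbert–Schmidt weights [13]. Cutting the chain would destroy the band collapse, so we instead make its exterior absorbing, at a rate of order $\lambda$. Absorbing ports and Poisson averaging also appear in the second work of [11].

We begin with the clean resolvent. Work in the Floquet space [14] of $T$-periodic $\ell^2(\mathbb Z)$-valued functions, with measure $dt/T$. Let $P_x$ project onto site $x$, let $\|\cdot\|_2$ be the Hilbert–Schmidt norm, and put $K=\lambda^{-1}(-i\partial_t+H_0(t))$. Fix a real energy $E$ and a damping $0<\gamma\le1/2$. All estimates will be uniform in both.

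A *profile* is a bounded sequence $\zeta=(\zeta_x)$ with $\Gamma:=-{\rm Im}\,\zeta\ge\gamma$. Its resolvent $G=(K+\zeta-E)^{-1}$ satisfies

$${\rm Im}\,G=G^\dagger\Gamma G=G\Gamma G^\dagger .\tag{5}$$

Write $R$ for the resolvent of the constant profile $-i$, and $R_\sigma$ for that of the constant profile $\sigma-i\gamma$. We claim that for some $\sigma\in\{0,2,\dots,2r\}$, depending on $E$,

$$\|P_xRP_y\|_2+\|P_xR_\sigma P_y\|_2\le Ce^{-a|x-y|}.\tag{6}$$

For a constant profile $b$, put $w=e^{-i\lambda T(E-b)}$. Solving the differential equation and summing over past periods gives, for $0\le t\le T$,

$$(Gf)(t)=i\lambda\int_{t-T}^te^{i\lambda(E-b)(t-s)}\,U_0(t,0)\,w(w-\Phi_0)^{-1}\,U_0(0,s)f(s)\,ds .$$

If $|w-c_j|\ge\lambda T/2$ for all $j$, then $\|(w-F)^{-1}\|_*\le2B/\lambda T$. By (4) and a Neumann series, $\|(w-\Phi_0)^{-1}\|_*\le4B/\lambda T$. Also $|w|\le e$ in the cases considered. The kernel of $P_xGP_y$ with respect to $ds/T$ is then bounded by $4eA^2Be^{-a|x-y|}$, which gives (6).

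For $b=-i$ the condition on $w$ holds because $|w|\ge1+\lambda T$. For the other case, the $r+1$ points $e^{-i\lambda T(E-\sigma)}$ are separated by angles of at least $2\lambda T$. One of them is therefore at an angle of at least $\lambda T$ from every $c_j$. Its distance from each $c_j$ is at least $\lambda T/2$, and multiplying it by $e^{\lambda T\gamma}$ does not decrease these distances. This proves (6).

Next we average over one or two sites. Call $x$ *regular* if $\zeta_x=v_x-i\gamma$ or $\zeta_x=-i$. Let $x,y$ be regular, possibly equal, and hold all other entries fixed. Let $u\in{\rm ran}\,P_x$ and a Hilbert–Schmidt operator $Q$ be independent of $v_x,v_y$. Denoting averages over these variables by subscripts, we have

$$\mathbb E_x\,{\rm Im}\langle u,Gu\rangle\le C\|u\|^2,\qquad\mathbb E_{xy}\|QP_yGu\|^{1/2}\le C\|Q\|_2^{1/2}\|u\|^{1/2}.\tag{7}$$

To see this, take a vector $f$ supported on these sites and set $g=\langle f,Gf\rangle$. As a function of the random entries $v$, it extends to a bounded holomorphic function on the lower half-plane, with ${\rm Im}\,g\ge0$. When these entries equal $-i$, we have $\Gamma\ge1$ on the support of $f$, so (5) gives $|g|\le\|f\|^2$.

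The functions ${\rm Im}\,g$ and ${\rm Re}\sqrt{-ig}\ge|g|^{1/2}/\sqrt2$ are nonnegative, bounded and harmonic in each variable. Each density is at most $2\pi\kappa$ times the Poisson kernel of the point $-i$. Poisson's formula gives the first bound in (7), and also $\mathbb E_{xy}|g|^{1/2}\le C\|f\|$. By polarization,

$$\mathbb E_{xy}|\langle u',Gu\rangle|^{1/2}\le C\|u'\|^{1/2}\|u\|^{1/2}\qquad(u'\in{\rm ran}\,P_y).$$

Now let $\chi=\sum_k\chi_kQe_k$, with an orthonormal basis $e_k$ and independent standard complex Gaussians $\chi_k$. For every bounded operator $Y$,

$$\|YQ\|_2^{1/2}\le C\,\mathbb E_\chi\|Y\chi\|^{1/2},\qquad\mathbb E_\chi\|\chi\|^{1/2}\le\|Q\|_2^{1/2}.\tag{8}$$

These follow from Hölder's inequality, since $\mathbb E_\chi\|Y\chi\|^2=\|YQ\|_2^2$ and $\mathbb E_\chi\|Y\chi\|^4\le2\|YQ\|_2^4$. Applying (8) with $Y=\langle P_yGu|$ and with $Q^\dagger$ in place of $Q$ proves the second bound in (7). The same proof applies if $-i$ times a fixed bounded positive operator is added to $K$.

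For $I\subset\mathbb Z$, let $G_I$ be the resolvent of the profile equal to $v_x-i\gamma$ on $I$ and to $-i$ elsewhere. Every site is then regular, and $G_\emptyset=R$. With $\beta_x=v_x-i\gamma+i$, so that $|\beta_x|\le2$, we have for $I'\subset I$

$$G_I=G_{I'}-G_{I'}\beta P_{I\setminus I'}G_I=G_{I'}-G_I\beta P_{I\setminus I'}G_{I'}.\tag{9}$$

Taking $I'=\emptyset$ and using (6) and (7), we find for a unit vector $u\in{\rm ran}\,P_x$

$$\mathbb E\|P_yG_Iu\|^{1/2}\le Ce^{-a|x-y|/2}+Ce^{-a\,{\rm dist}(y,I)/2}.\tag{10}$$

We come to the main step, which shows that a long disordered segment transmits little.

**Lemma.** *There is a sequence $d_N\to0$, depending only on $a,A,B,\kappa$, such that for $I=(m,n]$, $m<x\le n-N$ and any unit vector $u\in{\rm ran}\,P_x$,*

$$\mathbb E\|P_{>n}G_Iu\|^{1/2}\le d_N.\tag{11}$$

The idea is that the reflected wave is a bounded martingale, so some block of sites hardly affects it. By analyticity, that block can be replaced by a barrier, which reflects everything. Barriers that occur in the potential itself are a classical tool [15]; ours may lie outside the support of the disorder.

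*Proof.* Let $\Gamma_0$ equal $1$ on $(-\infty,m]$ and $\gamma$ on $(m,\infty)$. For profiles with $\Gamma\ge\Gamma_0$, define

$$\hat G=\big(K+\zeta-E-i|u\rangle\langle u|\big)^{-1},\qquad\mathcal S=\big(1+2i\langle u,\hat Gu\rangle,\ 2\Gamma_0^{1/2}\hat Gu\big).$$

Here $\hat Gu=Gu/(1-ig)$, where $g=\langle u,Gu\rangle$ and $|1-ig|\ge\max(1,|g|)$. The analogue of (5) for $\hat G$ gives

$$\Delta:=1-\|\mathcal S\|^2=4\langle\hat Gu,(\Gamma-\Gamma_0)\hat Gu\rangle\ge0.\tag{12}$$

Let $\mathcal S$ now refer to the profile of $G_I$, and put $\mathcal S_j=\mathbb E[\mathcal S\,|\,v_{\le j}]$. Fix an integer $1\le\ell\le N$ and a number $0<\alpha\le1$. Martingale increments are orthogonal and $\|\mathcal S\|\le1$. Hence some block $(j,j+\ell]\subset(n-N,n]$ satisfies

$$\mathbb E\|\mathcal S_{j+\ell}-\mathcal S_j\|^2\le\lfloor N/\ell\rfloor^{-1}.$$

At fixed $v_{\le j}$, regard $D=\mathcal S_{j+\ell}-\mathcal S_j$ as a function of the $\ell$ potentials in the block. It is holomorphic on the product of closed lower half-planes and bounded by $2$. Thus $\log(\|D\|/2)$ is nonpositive and subharmonic in each variable.

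Let $z^*$ be the point with all coordinates equal to $\sigma-i\alpha$. Its product Poisson kernel is at least $\theta=(\alpha/C)^\ell\le1$ times the joint density of the block. Therefore

$$\log\frac{\|D(z^*)\|}2\le\theta\,\mathbb E_{\rm block}\log\frac{\|D\|}2 .$$

Two applications of Jensen's inequality give

$$\mathbb E\|D(z^*)\|\le2\lfloor N/\ell\rfloor^{-\theta/2}.\tag{13}$$

Introduce two further profiles. In $\zeta^*$ the block potentials are replaced by $z^*$, so that $\mathbb E[\mathcal S^*|v_{\le j}]=\mathcal S_j+D(z^*)$. In $\zeta^\circ$ all entries to the right of $j$ are replaced by $\sigma-i\gamma$. The latter has $\Gamma=\Gamma_0$. By (12), $\mathcal S^\circ$ is a unit vector, and it depends only on $v_{\le j}$.

Put $b_y=\|P_yG^\circ u\|\ge\|P_y\hat G^\circ u\|$. The identity

$$G^\circ=R_\sigma-R_\sigma(\zeta^\circ-\sigma+i\gamma)P_{\le j}G^\circ$$

involves only regular sites in the sum over $P_{\le j}$. Since $x\le j$, (6) and (7) yield

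$$\mathbb E\,b_y^{1/2}\le Ce^{-a(y-j)/2}\qquad(y>j).\tag{14}$$

The resolvent identity gives $\|\mathcal S^*-\mathcal S^\circ\|=2\mathcal N\big((\zeta^*-\zeta^\circ)\hat G^\circ u\big)$, where the seminorm $\mathcal N$ is defined by

$$\mathcal N(f)^2=|\langle u,\hat G^*f\rangle|^2+\|\Gamma_0^{1/2}\hat G^*f\|^2\le{\rm Im}\langle f,\hat G^*f\rangle .$$

Here $\hat G^*$ belongs to the profile $\zeta^*$; adjoints are always written with $\dagger$. On the block, $\zeta^*-\zeta^\circ=-i\alpha$, and $\mathcal N(f)^2\le\|f\|^2/\alpha$ for $f$ supported there. Beyond the block, $\zeta^*-\zeta^\circ$ is bounded and the sites are regular for $\zeta^*$, so the first bound in (7) applies. Together,

$$\mathbb E\big[\|\mathcal S^*-\mathcal S^\circ\|\,\big|\,v_{\le j}\big]\le C\Big(\sqrt\alpha\sum_{y>j}b_y+\sum_{y>j+\ell}b_y\Big).$$

The left side is also at most $2$, so it is at most a constant times the square root of the right side. By (14), $\mathbb E\|\mathcal S^*-\mathcal S^\circ\|\le C(\alpha^{1/4}+e^{-a\ell/2})$. Combining this with (13),

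$$\mathbb E\Delta\le\mathbb E(1-\|\mathcal S_j\|^2)\le2\,\mathbb E\|\mathcal S_j-\mathcal S^\circ\|\le C(\alpha^{1/4}+e^{-a\ell/2})+4\lfloor N/\ell\rfloor^{-\theta/2}.$$

Choosing $\alpha$ small, $\ell$ large and then $N$ large shows that $\mathbb E\Delta\to0$ uniformly.

Finally put $\tau=\|P_{>n}G_Iu\|$. Since $\Gamma-\Gamma_0\ge P_{>n}/2$, (12) gives $\tau\le|1-ig|\Delta^{1/2}$. Equation (5) gives $\tau^2\le|g|\le|1-ig|$. Hence $\tau^{1/2}\le|1-ig|^{3/8}\Delta^{1/8}$, and Hölder's inequality yields

$$\mathbb E\tau^{1/2}\le\big(\mathbb E|1-ig|^{1/2}\big)^{3/4}(\mathbb E\Delta)^{1/8}\le C(\mathbb E\Delta)^{1/8}.\qquad\square$$

We now turn this smallness into exponential decay. Let $I=(m,n]$ have length $L\ge2$. For $x\le m$ and $y>n$, put $\tau_{yx}=\|P_yG_IP_x\|$. By (9),

$$\tau_{yx}\le\|P_yRP_x\|+2\sum_{x'\in I}\|P_yG_IP_{x'}RP_x\|_2 .$$

By (6) and (8), the half-moment of the norm in the sum is at most $Ce^{-a(x'-x)/2}\sup_u\mathbb E\|P_yG_Iu\|^{1/2}$, with the supremum over unit vectors in ${\rm ran}\,P_{x'}$. This supremum is at most $Ce^{-a(y-n)/2}$ by (10).

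For $x'\le n-\lfloor L/2\rfloor$ the supremum is also at most $d_{\lfloor L/2\rfloor}$, and we use the geometric mean of the two bounds. The remaining terms have $x'-m\ge L/2$. Summing,

$$\mathbb E\tau_{yx}^{1/2}\le\vartheta_L\,e^{-a(y-n)/4}e^{-a(m-x)/2},\qquad\vartheta_L=C\big(d_{\lfloor L/2\rfloor}^{1/2}+e^{-aL/4}\big)\to0.\tag{15}$$

Fix a unit vector $u\in{\rm ran}\,P_0$, write $G_k=G_{(-\infty,k]}$, and define

$$q_k=\sum_{y>k}\mathbb E\|P_yG_ku\|^{1/4}.$$

By (10), $q_k\le C$ for all $k\in\mathbb Z$.

Let $Z\ge0$ be any function of the potentials in $(m,n]$. For $x'\le n$ put $k=\min(x'-1,m)$. By (9),

$$G_nu=G_ku-\sum_{k<y\le n}\beta_yG_nP_yG_ku .$$

Condition on $v_{\le k}$. This fixes $G_ku$, leaves the law of $Z$ unchanged, and leaves $v_{x'}$ and $v_y$ free. The conditional Cauchy–Schwarz inequality and (7) give, for deterministic $Q$,

$$\mathbb E\big[Z^{1/4}\|QP_{x'}G_nu\|^{1/4}\big]\le C(\mathbb EZ^{1/2})^{1/2}\|Q\|_2^{1/4}q_k .$$

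Apply this with $Q=P_xRP_{x'}$ in the expansion $G_n=R-R\beta P_{\le n}G_n$. For $x\le m$ we obtain

$$\mathbb E\big[Z^{1/4}\|P_xG_nu\|^{1/4}\big]\le C(\mathbb EZ^{1/2})^{1/2}\Big(e^{-a|x|/4}+\sum_{k\le m}e^{-a|x-k|/4}q_k\Big).\tag{16}$$

For $m\ge0$ and $y>n$, another use of (9) gives

$$\|P_yG_nu\|\le\tau_{y0}+2\sum_{x\le m}\tau_{yx}\|P_xG_nu\| .$$

Insert (16) with $Z=\tau_{yx}$, use (15), and sum over $x$ and $y$. With $C_0$ independent of $L$, the result is

$$q_{m+L}\le C_0\vartheta_L^{1/2}\Big(e^{-am/8}+\sum_{k\le m}e^{-a(m-k)/8}q_k\Big).\tag{17}$$

Fix $L$ so that $C_0\vartheta_L^{1/2}\big(1+\sum_{j\ge0}e^{-aj/16}\big)\le1/2$. Put $\nu=\min(a/16,L^{-1}\ln2)$ and $C_1=2\max(1,\sup_kq_k)$. The bound

$$q_k\le C_1e^{-\nu k}\tag{18}$$

holds for $k<L$. If it holds for all $k\le m$, then (17) gives $q_{m+L}\le\frac12C_1e^{-\nu m}\le C_1e^{-\nu(m+L)}$. So it holds for all $k$.

It remains to pass to the dynamics, which we do through second moments, following the strategy of [16]. From now on $G=G_{\mathbb Z}$. Take $y>0$ and a unit vector $u'\in{\rm ran}\,P_y$, and put $\tau=\|P_{\ge y}G_{y-1}u\|$. By (9), $|\langle u',Gu\rangle|\le(1+2\|G^\dagger u'\|)\tau$. The same matrix element is also at most $\|G^\dagger u'\|$. Using (5),

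$$\gamma|\langle u',Gu\rangle|^2\le\big(2\gamma+8\,{\rm Im}\langle u',Gu'\rangle\big)\min(1,\tau)^2 .$$

Since $\tau$ does not depend on $v_y$, we can average over $v_y$ by (7) and then use $\min(1,\tau)^2\le\tau^{1/4}$ and (18). By translation and reflection, for all $u\in{\rm ran}\,P_x$ and $u'\in{\rm ran}\,P_y$,

$$\gamma\,\mathbb E|\langle u',Gu\rangle|^2\le Ce^{-\nu|x-y|}\|u\|^2\|u'\|^2.\tag{19}$$

The case $x=y$ follows directly from (5) and (7).

Consider the time-averaged occupation

$$\varrho_\gamma(y,x)=2\lambda\gamma\int_0^\infty e^{-2\lambda\gamma t}|\langle y|U(t)|x\rangle|^2dt .$$

For $0\le t<T$ define

$$\Psi_E(t)=\sum_{k\ge0}e^{i\lambda(E+i\gamma)(t+kT)}U(t+kT)|x\rangle ,$$

and let $\Psi^0_E$ be the same sum with $U_0$ in place of $U$ and $1$ in place of $\gamma$. Their difference matches at $t=0$ and $t=T$, and solves $(K+v-i\gamma-E)(\Psi_E-\Psi_E^0)=-\beta\Psi_E^0$. Hence

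$$\Psi_E=\Psi_E^0-R\beta\Psi_E^0+R\beta G\beta\Psi_E^0 .\tag{20}$$

Let $|||f|||^2$ be $\lambda T$ times the mean of $\mathbb E\|f_E\|^2$ over $E\in[0,2\pi/\lambda T)$. Parseval's identity gives $\mathbb E\varrho_\gamma(y,x)=2\gamma|||P_y\Psi|||^2$. Expanding $\Phi_0^k$ in powers of $\Phi_0-F$ shows that $\|\Phi_0^k\|_*\le B(1+\lambda T/4)^k$, so

$$|||P_y\Psi^0|||^2=\lambda\int_0^\infty e^{-2\lambda t}|\langle y|U_0(t,0)|x\rangle|^2dt\le A^2B^2e^{-2a|x-y|}.$$

Summing (19) over the vectors $u'=P_{y'}R^\dagger P_ye_k$ and using (6),

$$\sqrt\gamma\,|||P_yRP_{y'}GP_{x'}\Psi^0|||\le Ce^{-a|y-y'|}e^{-\nu|y'-x'|/2}e^{-a|x'-x|}.$$

The triangle inequality in (20) now gives $\mathbb E\varrho_\gamma(y,x)\le Ce^{-\nu|x-y|}$, uniformly in $\gamma$.

Let $\Phi=U(T)$. For every $t\ge0$, $\langle y|\Phi^k|x\rangle$ is the scalar product of $U(t)|y\rangle$ and $U(t+kT)|x\rangle$. Average this identity with the weight $2\lambda\gamma e^{-2\lambda\gamma t}$. By Cauchy–Schwarz,

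$$|\langle y|\Phi^k|x\rangle|\le e^{\lambda\gamma kT}\sum_l\varrho_\gamma(l,y)^{1/2}\varrho_\gamma(l,x)^{1/2}.$$

Let $\gamma\to0$ along a sequence, take the supremum over $k\ge0$, and apply Fatou's lemma. This gives

$$\mathbb E\sup_{k\ge0}|\langle y|\Phi^k|x\rangle|\le Ce^{-\nu|x-y|/4}.$$

For $0\le t\le T$, the Dyson series gives $\|U(t)\|_*\le Ae^A$ in every realization. Since $U(t+kT)=U(t)\Phi^k$, Theorem 2 follows with $\mu=\nu/4$. $\square$

We return to the lattice (1). In the gauge (2),

$$U_0(t,s)=\exp[-i(zS+\bar zS^\dagger)],\qquad z=\int_s^th\,dt' .$$

For part (a) of Theorem 1, take $a=\ln2$, $F=1$, $r=B=1$ and $\lambda=\max(W,16V_{\rm eff})$. Then $\|S\|_*=2$, so we may take $A=e^{2M}$, and

$$\|\Phi_0-1\|_*\le e^{2V_{\rm eff}T}-1\le4V_{\rm eff}T\le\lambda T/4 .$$

For $W>0$, the variables $v_x=W\epsilon_x/\lambda$ have densities at most $16M\kappa_0$, and Theorem 2 applies. For $W=0$ the hypothesis forces $\Phi_0=1$, and (3) follows from $\|U_0(t,0)\|_*\le A$.

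For part (b), choose a multiple $t$ of $T$ with $1/8\le Wt\le1/4$, and put $s=V_{\rm eff}t\ge1$. The clean state $\psi_0=U_0(t,0)|0\rangle$ has site probabilities $J_n(s)^2$. Their second and fourth moments are $s^2/2$ and $s^2/2+3s^4/8$. From $\min(n^2,s^2)\ge n^2-n^4/4s^2$ we get $\|\min(|X|,s)\psi_0\|\ge s/2$. The disordered state differs from $\psi_0$ by at most $Wt\le1/4$ in norm. Therefore $\langle X^2(t)\rangle^{1/2}\ge s/4\ge V_{\rm eff}/32W$. $\square$

The values of $V_{\rm eff}$ in Table I follow from $e^{i\eta\sin\omega_2t}=\sum_nJ_n(\eta)e^{in\omega_2t}$; the integer cases are those of [5]. The bound (3) implies

$$\mathbb E\sup_t\langle X^2(t)\rangle\le C\sum_nn^2e^{-\mu|n|},$$

so parts (a) and (b) together prove the criterion in the table. In particular, for a fixed drive,

$$\sup_{0\le W\le1/T}\ \mathbb E\sup_{t\ge0}\langle X^2(t)\rangle<\infty\quad\Longleftrightarrow\quad V_{\rm eff}=0 .$$

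At $W=0$ this contains the DL conditions of [2] and [5]. The proof used only the bound on $h$ and its mean. It therefore also covers the resonant dc–ac field of [6], and establishes the role proposed there for the ratio of bandwidth to disorder, without a high-frequency approximation.

Theorem 2 has two further consequences. First, the result tolerates other imperfections. A $T$-periodic perturbation with $\|H_1(t)\|_*\le MW\le1/T$ changes $\Phi_0$ by at most $A^2e^AMWT$, again by the Dyson series. Thus (4) holds with a larger $A$ and with $\lambda$ a fixed multiple of $W$, once $W$ is small. Next-neighbour tunnelling, uneven bonds and superlattice potentials of order $W$ are all allowed.

Second, let $H_0$ be any static finite-range chain or ladder whose spectrum consists of finitely many flat bands, with its sites numbered consecutively. Its spectral projections are polynomials in $H_0$, so (4) holds with $F=e^{-iTH_0}$ and $\lambda=W\le1/rT$. Its localization length therefore stays bounded at all energies as $W\to0$, as found for particular models in [8].

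The results concern one particle, commensurate drives and disorder with a bounded density, and we have not optimized the dependence of $C$ and $\mu$ on $M$. Within this range they give a prediction for shaken lattices with site disorder. For even $p$, near a simple zero of $J_0(\eta)+\delta\sin\phi\,J_p(\eta)$, the interval of phases in which the cloud stays narrow has a width of order $W/V$. The width of the cloud inside that interval remains bounded as the disorder is reduced.

---

[1] H. Lignier *et al.*, Phys. Rev. Lett. **99**, 220403 (2007); A. Eckardt *et al.*, Phys. Rev. A **79**, 013611 (2009).

[2] D. H. Dunlap and V. M. Kenkre, Phys. Rev. B **34**, 3625 (1986).

[3] M. Holthaus, Phys. Rev. Lett. **69**, 351 (1992).

[4] M. M. Dignam and C. M. de Sterke, Phys. Rev. Lett. **88**, 046806 (2002).

[5] N. Singh, arXiv:1110.6799 (2011).

[6] M. Holthaus, G. H. Ristow and D. W. Hone, Phys. Rev. Lett. **75**, 3914 (1995).

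[7] D. F. Martinez and R. A. Molina, arXiv:cond-mat/0606510 (2006).

[8] S. Flach *et al.*, arXiv:1311.5689 (2013); J. M. Luck, arXiv:1812.02959 (2018); T. Čadež, Y. Kim, A. Andreanov and S. Flach, arXiv:2107.11365 (2021); W.-B. Dai, J. Zhao, S. A. Chen and K. T. Law, arXiv:2605.03987 (2026).

[9] R. Ducatez and F. Huveneers, Ann. Henri Poincaré **18**, 2415 (2017).

[10] A. Soffer and W.-M. Wang, arXiv:math/0209091 (2002); J. Bourgain and W.-M. Wang, arXiv:math/0210336 (2002).

[11] H. Jiang and Y. Shi, arXiv:2611.02724 (2026); OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint, github.com/openai/math (2026).

[12] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[13] M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker and G. Stolz, Invent. Math. **163**, 343 (2006).

[14] H. Sambe, Phys. Rev. A **7**, 2203 (1973); J. S. Howland, Math. Ann. **207**, 315 (1974).

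[15] B. Simon and T. Spencer, Commun. Math. Phys. **125**, 113 (1989); V. Jakšić and S. Molchanov, Rev. Math. Phys. **11**, 103 (1999).

[16] G. M. Graf, J. Stat. Phys. **75**, 337 (1994); E. Hamza, A. Joye and G. Stolz, Math. Phys. Anal. Geom. **12**, 381 (2009).
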